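\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Sob}{\mathfrak{S}}
\newcommand{\bd}{\bar\delta}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ch}{Ch}
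\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ran}{Ran}

\title{The (non-Abelian) Landau levels of a disordered insulator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Fermi projection $P$ of an ergodic two-dimensional insulator, with a
spectral or a mobility gap, is shown to split canonically into three Sobolev
projections which triangularize $P(X_1+iX_2)P$. The middle part is spanned by
generalized Wannier functions. The two outer parts are intertwined with the
lowest Landau levels of two canonical non-Abelian gauge fields, and their Chern
numbers are, up to sign, the ranks of these fields. In the presence of an odd
time-reversal symmetry the $\Z_2$ index is the parity of either Chern number.
This expresses the index by a trace per unit volume, with no spin operator.
The sharp $\Z_2$ bounds on the quantum metric and on the energy gap follow for
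arbitrary ergodic disorder.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a uniform magnetic field $B>0$, the lowest Landau level consists of the
square integrable functions
\[
\psi(x)=f(\bar x)\,e^{-B|x|^2/4},\qquad x\in\C\simeq\R^2,
\]
with $f$ entire. Let $\Pi_0$ be the projection on this space and let
$z:=X_1+iX_2$ be the complex position operator. The compression $\Pi_0z\Pi_0$
sends $f$ to $\frac2B f'$. Every $\lambda\in\C$ is therefore an eigenvalue with
a one-dimensional eigenspace, and the eigenvectors, the coherent states, span
the level. An atomic insulator behaves in the opposite way: its projected
position has discrete spectrum and the eigenvectors are the occupied orbitals.

\medskip

De Nittis, Gomi and Moscolari \cite{DGM} determined the topology of Abelian and
non-Abelian Landau levels, including their ``Real'' and ``Quaternionic''
structures, and expressed the invariants by traces in position space. Their
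models have constant fields, and they left background potentials for later
work. Here we start from an \emph{arbitrary} ergodic insulator, with or without
a magnetic field, and prove that the two behaviors above are the only ones.
Every insulator is built canonically from an atomic part and two non-Abelian
Landau levels of opposite chirality. The Landau levels carry both the Chern
number and the $\Z_2$ index.

\medskip

The setting, described in Section \ref{sec:cov}, is that of covariant families
$P=(P_\omega)$ over an ergodic action of the plane. It includes lattice and
continuum models with periodic, quasiperiodic or random coefficients. We write
$\cT$ for the trace per unit volume, $\partial_j:=-i[X_j,\cdot\,]$,
$\jp{x}:=(1+|x|^2)^{1/2}$, and $\chi_\Lambda$ for the spectral projection of $z$
on $\Lambda\subset\C$.

\begin{definition}[Localized projections]\label{def:loc}
Let $s\geqslant1$ and $\Lambda_x:=x+[0,1)^2$. A covariant projection $P$ is
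\emph{$s$-localized} if
\[
\sum_{x\in\Z^2}\jp{x}^{2s}\;
\E\,\|\chi_{\Lambda_x}P\chi_{\Lambda_0}\|_\HS^2<\infty .
\]
It is a \emph{Sobolev projection} if this holds for $s=1$, and it is
\emph{localized} if this holds for some $s>1$.
\end{definition}

\noindent
Fermi projections are $s$-localized for all $s$ when the Fermi energy is in a
spectral gap or in the region of dynamical localization \cite{AG,GK}. A Sobolev
projection has a Chern number and an integrated quantum metric,
\[
\Ch(P):=2\pi i\,\cT\big(P[\partial_1P,\partial_2P]\big),\qquad
\cE(P):=\cT\big((\partial_1P)^2+(\partial_2P)^2\big).
\]
Our basic objects are the eigenspaces
\[
K^+(\lambda):=\{\psi\in\Ran P\mid P(z-\lambda)\psi=0\},\qquad
K^-(\lambda):=\{\psi\in\Ran P\mid P(\bar z-\bar\lambda)\psi=0\}.
\]
Here, and in all compressions of $z$, the equations are understood in the sense
of forms on the domain of $|z|^{1/2}$. There are non-random integers
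$h^\pm\geqslant0$ such that, almost surely, $\dim K^\pm(\lambda)=h^\pm$ for
$\lambda$ outside a locally finite set $\Sigma$ (Section \ref{sec:bundle}). Let
$Q^\pm$ be the projection on the closed span of the $K^\pm(\lambda)$ with
$\lambda\notin\Sigma$, and define $P^0$ by
\begin{equation}\label{eq:dec}
P=Q^++P^0+Q^- .
\end{equation}
The first main result describes this decomposition. All statements about
individual operators hold almost surely.

\begin{theorem}\label{thm:main}
Let $P$ be $s$-localized for some $s>1$.
\begin{enumerate}[\upshape(i)]
\item $Q^+,P^0,Q^-$ are mutually orthogonal Sobolev projections, and $PzP$ is
upper triangular: $P^0zQ^+=Q^-zQ^+=Q^-zP^0=0$.
\item The Chern numbers are
\[
\Ch(Q^+)=h^+,\quad\Ch(P^0)=0,\quad\Ch(Q^-)=-h^-,\quad\Ch(P)=h^+-h^- .
\]
If $R\leqslant P$ is a Sobolev projection with $(P-R)zR=0$, then
$\Ch(R)\leqslant h^+$, and equality implies $R\geqslant Q^+$.
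\item $P^0zP^0$ has compact resolvent and its generalized eigenvectors span a
dense subspace of $\Ran P^0$. The mean number of eigenvalues per unit area,
with algebraic multiplicity, is $\cT(P^0)$. If $h^\pm=0$, so that $P^0=P$, the
generalized eigenvectors are in the domain of $|z|^t$ for $0\leqslant t<s$.
\end{enumerate}
\end{theorem}

\noindent
The proof occupies Section \ref{sec:dec}. In one dimension, the eigenvectors of
$PXP$ are Wannier functions whether or not the system is periodic \cite{Ki,NN}.
In two dimensions $PX_1P$ and $PX_2P$ do not commute, and diagonalizing them
one after the other requires extra gap assumptions \cite{LSW}. Item (iii) is a
two-dimensional counterpart without such assumptions. The price is that its
Wannier functions need not be orthogonal.

\medskip

The second main result identifies the outer parts. Let $\cA$ be a smooth
$U(h)$ gauge field on $\C$, with kinetic momenta
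$\mathsf K_j:=-i\partial/\partial\lambda_j-\cA_j$ and curvature
$\mathcal F:=i[\mathsf K_1,\mathsf K_2]$. Its \emph{lowest Landau level} is the
$L^2$ kernel of the annihilation operator $\mathsf K_1-i\mathsf K_2$. This is
the space of zero modes of the Pauli operator
$\mathsf K_1^2+\mathsf K_2^2-\mathcal F$.

\begin{theorem}\label{thm:landau}
Let $P$ be localized. The spaces $K^+(\lambda)$, $\lambda\notin\Sigma$, extend
to a holomorphic Hermitian vector bundle $\cK\to\C$ of rank $h^+$. Its Berry
connection is a smooth $U(h^+)$ gauge field, covariant up to gauge
transformations. Let $\cL$ be the lowest Landau level of this field and
$\Pi(\lambda)$ the projection on $\cK(\lambda)$. Then
\[
(\cB\psi)(\lambda):=\Pi(\lambda)\psi
\]
defines a closed, densely defined, injective operator $\cB:\Ran Q^+\to\cL$ with
dense range, which turns $Q^+\bar zQ^+$ into multiplication by $\bar\lambda$.
The complex conjugate statement holds for $Q^-$, with a $U(h^-)$ gauge field.
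\end{theorem}

\noindent
This is proved in Section \ref{sec:landau}. For $P=\Pi_0$ the map $\cB$ is the
Bargmann transform. In general $\cB$ is not a multiple of an isometry, but its
polar part is a covariant unitary from $\Ran Q^+$ onto $\cL$.

\medskip

For periodic $P$ the two theorems translate classical algebraic geometry. The
operator $PzP$ is then a holomorphic structure on the Bloch bundle,
\eqref{eq:dec} separates the positive, zero and negative slopes of its
Harder--Narasimhan filtration \cite{HN}, and $\cK$ is a Fourier--Mukai, or
Nahm, transform \cite{Mu}. Versions for the noncommutative torus are in
\cite{PS,Po}. Coherent states of periodic Chern bands are studied in
\cite{Ok,GWCB}, and ideal Chern bands are related to Landau levels in
\cite{ERC}. For a single bounded operator, the triangular form is due to
Apostol \cite{Ap} and the bundle of eigenvectors to Cowen and Douglas
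\cite{CD}.

With disorder there is no Bloch bundle, and two difficulties arise. First,
$Q^\pm$ is the projection on a closed span, with no spectral gap to control it,
so it is not clear that it has a Chern number. This is settled by a scale
invariant estimate (Lemma \ref{lem:key}), in the spirit of the weakly
holomorphic subbundles of \cite{UY}. Second, the two completeness statements
cannot be proved by counting dimensions. We obtain them from Keldysh's method
(see \cite[XI.9]{DS}), with the ergodic theorem in place of resolvent bounds
along rays.

\medskip

Now let $\Theta$ be an odd time-reversal symmetry: an anti-unitary with
$\Theta^2=-1$ which commutes with $P$, $X_1$ and $X_2$. Unlike the flip
symmetry of \cite{DGM}, it fixes the position. The $\Z_2$ index \cite{SB,KK} is
\[
\nu(P):=\dim\ker\big(PuP|_{\Ran P}\big)\bmod2,\qquad u:=z/|z|,
\]
with $u(0):=1$. If a spin component compressed to $\Ran P$ has a gap, then
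$\nu$ is the parity of a spin Chern number \cite{Pr,SB}. Our third result needs
neither the spin operator nor this gap.

\begin{theorem}\label{thm:Z2}
Let $P$ be localized, with an odd time-reversal symmetry $\Theta$. Then
$Q^-=\Theta Q^+\Theta^{-1}$, $h^+=h^-$ and
\[
\nu(P)\equiv2\pi i\,\cT\big(Q^+[\partial_1Q^+,\partial_2Q^+]\big)\pmod 2 .
\]
\end{theorem}

\noindent
Thus every $\Z_2$ insulator contains a canonical pair of time-reversed Hall
insulators with odd Chern number. This constrains its geometry. One always has
$\pi\cE(R)\geqslant|\Ch(R)|$, and $R$ is called \emph{ideal} if equality holds.

\begin{theorem}\label{thm:metric}
Every localized projection satisfies
\[
\pi\,\cE(P)\geqslant h^++h^- .
\]
Equality holds if and only if $Q^+$ and $Q^-$ are ideal and $P^0$ commutes with
the position operators. In particular $\nu(P)=1$ implies
$\pi\cE(P)\geqslant2$.
\end{theorem}

\begin{corollary}\label{cor:gap}
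Let $H_\omega=\frac12(-i\nabla-\cA_\omega)^2+V_\omega$ be covariant on
$L^2(\R^2)\otimes\C^N$, with $\cA_\omega$ and $V_\omega$ Hermitian matrices,
$\cA_\omega$ continuous and $V_\omega$ uniformly bounded. Let $P$ be the
spectral projection below a gap of length $\Delta$, and let $n:=\cT(P)$ be the
electron density. Then $(h^++h^-)\Delta\leqslant2\pi n$. In particular, if
$\nu(P)=1$ then
\[
\Delta\leqslant\pi n .
\]
\end{corollary}

\noindent
These three statements are proved in Section \ref{sec:quat}. Both $\Z_2$ bounds
are attained by two lowest Landau levels in opposite fields. The gap bound for
Chern insulators, and for insulators with conserved spin, is due to Onishi and
Fu \cite{OF}; see \cite{MQG} for the Chern bound on the metric with disorder.
For \emph{periodic} systems the $\Z_2$ bounds were obtained by Yu,
Herzog-Arbeitman and Bernevig \cite{YHB} from Wilson loops, and the equality
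case was treated in \cite{ALRY} for two bands with invertible curvature.
Theorem \ref{thm:metric} can also be viewed as a relative, per unit volume, of
the Berger--Shaw inequality \cite{BS}.

\medskip

Let us state the limits of these results. They concern independent electrons.
We prove no decay for $Q^\pm$ beyond the Sobolev condition, and we do not treat
the endpoint $s=1$ for $P$. We do not claim that $h^\pm$ are homotopy
invariants; the invariants are $h^+-h^-$ and, with time reversal, $h^+\bmod2$.

\medskip\noindent
{\bf Structure of the paper.}
Section \ref{sec:cov} sets up the calculus of covariant operators, and Section
\ref{sec:pos} the Fredholm theory of $PzP$. The decomposition is established in
Section \ref{sec:dec} and the Landau levels are constructed in Section
\ref{sec:landau}. Section \ref{sec:quat} deals with time reversal and with the
two bounds. Appendix \ref{app} proves the index theorem for Sobolev projections
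in the generality that we need.

\section{Covariant operators}\label{sec:cov}

\subsection{The trace per unit volume}
Let $\tau$ be a measurable, measure preserving, ergodic action of $\C$ on a
standard probability space $\Omega$. A \emph{covariant system} consists of a
separable Hilbert space $\cH$ and measurable families of normal operators
$z_\omega=X_1+iX_2$ and unitaries $U_{\omega,\xi}$ such that
\[
U_{\omega,\xi}\,z_\omega\,U_{\omega,\xi}^*=z_{\tau_\xi\omega}-\xi .
\]
A bounded measurable family $A$ is \emph{covariant} if
$U_{\omega,\xi}A_\omega U_{\omega,\xi}^*=A_{\tau_\xi\omega}$. Both identities
are required almost surely for each $\xi\in\C$. In the continuum,
$U_{\omega,\xi}$ is a translation followed by a gauge transformation. Models
which are covariant under $\Z^2$ are included by adding to $z$ an offset
uniformly distributed in the unit cell.

All the objects below are obtained from $z$ and $P$ by taking kernels, ranges
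and closed spans of measurable families. They are measurable and inherit
covariance. Scalar products are anti-linear in the first entry.

The trace per unit volume is
$\cT(A):=\E\Tr(\chi_{\Lambda_0}A\chi_{\Lambda_0})$, and
$\|A\|_2^2:=\cT(A^*A)$. If $\|A\|_2<\infty$, then
\[
\mathfrak m_A(\Lambda\times\Lambda'):=\|\chi_\Lambda A\chi_{\Lambda'}\|_\HS^2
\]
is a random measure on $\C^2$, stationary under diagonal translations. Hence
\begin{equation}\label{eq:mass}
\E\,d\mathfrak m_A(x,y)=d\varrho_A(x-y)\,dy
\end{equation}
for a measure $\varrho_A$ of mass $\|A\|_2^2$. It follows that
$\|A^*\|_2=\|A\|_2$, so $\cT$ is a trace. We denote by $L^2(\cT)$ the
completion in $\|\cdot\|_2$. A projection $P$ is $s$-localized exactly when
$\int\jp{r}^{2s}d\varrho_P<\infty$. In that case $\chi_\Lambda P$ is
Hilbert--Schmidt for bounded $\Lambda$. Therefore $f(z)P$ is compact for every
bounded $f$ which vanishes at infinity.

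\subsection{The Sobolev algebra}
The maps $\alpha_q(A):=e^{-iq\cdot X}Ae^{iq\cdot X}$ form a strongly continuous
unitary group on $L^2(\cT)$, with generators $\partial_j$, and $\varrho_A$ is
the spectral measure of $A$. Put
\[
\delta:=[z,\cdot\,]=i(\partial_1+i\partial_2),\qquad
\bd:=[\bar z,\cdot\,]=i(\partial_1-i\partial_2).
\]
In the spectral representation these are the multiplications by $r$ and
$\bar r$.

Let $\Sob$ be the set of bounded covariant $A$ with
$\int\jp{r}^2d\varrho_A<\infty$. Difference quotients show that $\Sob$ is a
$*$-algebra on which $\delta$ and $\bd$ obey the Leibniz rule, that
$\delta(A^*)=-(\bd A)^*$, and that $1+\Sob$ is stable under taking bounded
inverses. Moreover
\begin{equation}\label{eq:planch}
\langle\delta A,\delta A'\rangle=\langle\bd A,\bd A'\rangle,
\qquad A,A'\in\Sob .
\end{equation}
The energy $\cE(A):=\|\delta A\|_2^2$ is lower semicontinuous on $L^2(\cT)$.

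For a projection $R\in\Sob$, differentiating $R^2=R$ gives
$(\delta R)R=(1-R)\delta R$, and similarly for $\bd$ and $\partial_j$.
Expanding in $\partial_1$ and $\partial_2$ one finds
\begin{equation}\label{eq:bog}
2\pi\|(\delta R)R\|_2^2=\pi\cE(R)+\Ch(R),\qquad
2\pi\|(\bd R)R\|_2^2=\pi\cE(R)-\Ch(R).
\end{equation}

We will need a truncation. Fix a smooth $\eta:\C\to[0,1]$, supported in the
unit disk and equal to $1$ for $|r|\leqslant\frac12$. Write
$\eta(r)=\int\hat\eta(q)e^{-iq\cdot r}dq$ and set
$A^{(\rho)}:=\int\hat\eta(q)\,\alpha_{q/\rho}(A)\,dq$. This multiplies the
kernel of $A$ by $\eta((x-y)/\rho)$. One has $\|A^{(\rho)}\|\leqslant C\|A\|$
and $\|\alpha_p(A^{(\rho)})-A^{(\rho)}\|\leqslant C\rho|p|\|A\|$. By Fourier
inversion,
\begin{equation}\label{eq:comm}
\big\|[g(z/\ell),A^{(\rho)}]\big\|\leqslant C\,\frac{\rho}{\ell}\,\|A\|,
\qquad\ell>0,
\end{equation}
uniformly for $g$ in a bounded subset of $C_c^\infty(\C)$.

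\begin{remark}[Reversing the orientation]\label{rk:conj}
The data $\bar z_\omega$, $\tau_{\bar\xi}$, $U_{\omega,\bar\xi}$ also form a
covariant system. Passing to it exchanges $\delta$ with $\bd$ and $Q^+$ with
$Q^-$, and changes the sign of $\Ch$. So it is enough to treat $Q^+$.
\hfill$\blacktriangleleft$
\end{remark}

\section{The projected position operator}\label{sec:pos}

In this section $P$ is $s$-localized with $s\geqslant1$. The case $s=1$ will be
applied to $Q^\pm$ and $P^0$.

\subsection{The weighted spaces}
Let $\cH^t$, $t\in\R$, be the scale of Hilbert spaces with norms
$\|\jp{z}^t\psi\|$. Put $P_t:=\jp{z}^tP\jp{z}^{-t}$ and $v:=z/\jp{z}$.

\begin{lemma}\label{lem:weights}
Almost surely, $P_t$ is bounded and norm continuous for $|t|<s$, and the
operators $P_t-P$ and $[v,P]$ are compact.
\end{lemma}

\begin{proof}
Let $\chi_0$ correspond to $\{|x|<2\}$, and $\chi_j$ to
$\{2^j\leqslant|x|<2^{j+1}\}$ for $j\geqslant1$. Each block $\chi_jP\chi_k$ is
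compact. For $j\geqslant k+2$,
\[
\|\chi_jP\chi_k\|_\HS^2\leqslant4^{-s(j-1)}
\int_{|y|<2^{k+1},\ |x-y|\geqslant2^k}|x-y|^{2s}\,d\mathfrak m_P .
\]
By \eqref{eq:mass} and the ergodic theorem the integral is $o(4^k)$. Since
$s\geqslant1$,
\begin{equation}\label{eq:far}
\|\chi_jP\chi_k\|\leqslant\varepsilon_{\min(j,k)}\,2^{-s|j-k|}
\qquad\text{for }|j-k|\geqslant2,
\end{equation}
with $\varepsilon_k\to0$.

Now let $|j-k|\leqslant1$, and let $f$ be either $v$ or $2^{-jt}\jp{z}^t$. On
the two shells $f=g_j(2^{-j}z)$, with $(g_j)$ bounded in $C_c^\infty$. Split
$P=P^{(\rho)}+(P-P^{(\rho)})$. Using \eqref{eq:comm} for the first term and the
Hilbert--Schmidt norm for the second,
\[
\|\chi_j[f,P]\chi_k\|\leqslant C\rho\,2^{-j}+C\,2^{-j}
\Big(\int_{|y|<2^{k+1},\ |x-y|\geqslant\rho/2}
|x-y|^2\,d\mathfrak m_P\Big)^{1/2}.
\]
The upper limit as $j\to\infty$ is at most
$C(\int_{|r|\geqslant\rho/2}|r|^2d\varrho_P)^{1/2}$. Since $\rho$ is arbitrary,
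it is zero.

Thus each block diagonal $j-k=d$ of $[v,P]$, and of
$P_t-P=[\jp{z}^t,P]\jp{z}^{-t}$, is compact. By \eqref{eq:far} their norms are
summable in $d$, locally uniformly in $|t|<s$. Finally, $P_t$ is locally
bounded and analytic in the strip $|\mathrm{Re}\,t|<s$, hence norm continuous.
\end{proof}

In particular $P$ acts on $\cH^t$ for $|t|<s$, and $P\cH^{-t}$ is the dual of
$P\cH^t$. The next lemma converts identities in $L^2(\cT)$ into identities of
forms.

\begin{lemma}\label{lem:form}
Let $R,Q$ be Sobolev projections with $RQ=0$ and $R\,\delta Q=0$. Then almost
surely $RzQ=0$ as a map $\cH^{1/2}\to\cH^{-1/2}$.
\end{lemma}

\begin{proof}
We have $R(\alpha_q(Q)-Q)=R(e^{-iq\cdot X}-1)Qe^{iq\cdot X}$. Take
$q=\epsilon e_j$, divide by $\epsilon$ and let $\epsilon\to0$. The left side
tends to $R\,\partial_jQ$ in $L^2(\cT)$. By Lemma \ref{lem:weights} and
dominated convergence, the matrix element of the right side between compactly
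supported $\varphi,\psi$ tends to $-i\langle R\varphi,X_jQ\psi\rangle$.
Combining $j=1,2$ along an almost surely convergent subsequence gives
$\langle R\varphi,zQ\psi\rangle=0$. Compactly supported vectors are dense in
$\cH^{1/2}$.
\end{proof}

\subsection{The bundle of coherent states}\label{sec:bundle}

\begin{proposition}\label{prop:fred}
Almost surely, for all $\lambda\in\C$ and $t\in(1-s,s)$, the operator
\[
D_\lambda:=P(z-\lambda):P\cH^t\longrightarrow P\cH^{t-1}
\]
is Fredholm of index $\Ch(P)$. Independently of $t$, its kernel is
$K^+(\lambda)$ and the annihilator of its range is $K^-(\lambda)$.
\end{proposition}

\begin{proof}
Let $w$ be a bounded function with $w-v\to0$ at infinity. For $|t|,|t'|<s$
consider
\begin{equation}\label{eq:family}
P_{t'}\,w:\Ran P_t\longrightarrow\Ran P_{t'} .
\end{equation}
By Lemma \ref{lem:weights}, $P_t\bar v$ inverts it modulo compact operators. So
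it is Fredholm, and by continuity its index does not depend on $(t,t',w)$. For
$(0,0,u)$ the index is $\Ch(P)$ by Theorem \ref{thm:index}. For $t'=t-1$ and
$w=v-\lambda\jp{z}^{-1}$, the operator is unitarily equivalent to $D_\lambda$.

The kernel of $D_\lambda$ can only shrink as $t$ grows. The annihilator of its
range is the kernel of $P(\bar z-\bar\lambda)$ in $P\cH^{1-t}$, which can only
grow. Since the index is constant, both spaces are constant.
\end{proof}

By analytic Fredholm theory, $\dim K^\pm(\lambda)$ takes its minimal value
$h^\pm$ outside a locally finite set $\Sigma$. This set is the same for both
signs, because the index is constant. By ergodicity $h^\pm$ is non-random, and
\begin{equation}\label{eq:RR}
\Ch(P)=h^+-h^- .
\end{equation}
Near any point, the equation $D_\lambda\psi=0$ reduces to a finite holomorphic
matrix equation. The Smith normal form of this matrix shows that the
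$K^+(\lambda)$, $\lambda\notin\Sigma$, extend to a holomorphic subbundle $\cK$
of $\C\times\cH^t$, for every $t<s$. It has rank $h^+$, and
$\cK(\lambda)\subseteq K^+(\lambda)$ for all $\lambda$. The orthogonal
projection $\Pi(\lambda)$ of $\cH$ on $\cK(\lambda)$ is smooth in $\lambda$,
and
\begin{equation}\label{eq:covPi}
U_{\omega,\xi}\,\Pi_\omega(\lambda)\,U_{\omega,\xi}^*
=\Pi_{\tau_\xi\omega}(\lambda+\xi).
\end{equation}

\begin{remark}[Constant fields]
In the models of \cite{DGM}, the Hilbert space is the tensor product of a
cyclotron and spin factor with the Fock space of the guiding center. A Fermi
projection has the form $p\otimes1$, with $p$ of finite rank $m$. The operator
$PzP$ is a multiple of the annihilation operator of the guiding center, plus an
$m\times m$ matrix. Hence $h^+=m$ and $h^-=0$, and \eqref{eq:RR} says that the
Chern number equals the rank.\hfill$\blacktriangleleft$
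\end{remark}

\section{The canonical decomposition}\label{sec:dec}

From now on $P$ is $s$-localized with $s>1$.

\subsection{The regularity of $Q^\pm$}
The following estimate does not involve the size of $W$, nor any lower bound on
its singular values.

\begin{lemma}\label{lem:key}
Let $W\in\Sob$ satisfy $\delta W=aW$ for some $a\in L^2(\cT)$. Assume that the
projection $Q_W$ on the closure of its range has finite trace. Then
$Q_W\in\Sob$ and $\|\delta Q_W\|_2\leqslant2\|a\|_2$.
\end{lemma}

\begin{proof}
Put $L:=(1+WW^*)^{-1}$, $M:=(1+W^*W)^{-1}$ and $Y:=LW=WM\in\Sob$. The Leibniz
rule and the identity $1-W^*LW=M$ give
\[
\delta Y=L(\delta W)M+Y(\bd W)^*Y,\qquad
\bd Y=L(\bd W)M+Y(\delta W)^*Y .
\]
Insert these in
$\langle\delta W,\delta Y\rangle=\langle\bd W,\bd Y\rangle$, which is
\eqref{eq:planch}. The terms $\cT((\delta W)^*Y(\bd W)^*Y)$ and
$\cT((\bd W)^*Y(\delta W)^*Y)$ are equal by cyclicity, and cancel. What remains
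is
\begin{equation}\label{eq:key}
\|L^{1/2}(\bd W)M^{1/2}\|_2=\|L^{1/2}(\delta W)M^{1/2}\|_2\leqslant\|a\|_2 ,
\end{equation}
where the inequality uses $\delta W=aW$ and $\|WM^{1/2}\|\leqslant1$. Since
\[
\delta(1-L)=L(\delta W)MW^*-WM(\bd W)^*L ,
\]
it follows from \eqref{eq:key} that $\|\delta(1-L)\|_2\leqslant2\|a\|_2$.

The hypothesis is unchanged if $W$ is replaced by $cW$. As $c\to\infty$, the
operator $1-L$ increases to $Q_W$, so it converges in $L^2(\cT)$. The claim
follows by lower semicontinuity.
\end{proof}

\begin{proposition}\label{prop:reg}
$Q^+$ and $Q^-$ are Sobolev projections, and
\begin{equation}\label{eq:inv}
(\delta Q^+)Q^+=(\delta P)Q^+,\qquad(\bd Q^-)Q^-=(\bd P)Q^- .
\end{equation}
\end{proposition}

\begin{proof}
The space $L^2(\C;\cH)$ is a covariant system. Its position operator is
multiplication by the variable $\lambda$, and its unitaries are
$\Phi\mapsto U_{\omega,\xi}\Phi(\cdot-\xi)$. We work in the direct sum
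$\cH\oplus L^2(\C;\cH)$ and extend operators by zero.

Fix $t\in(1,s)$ and consider the stationary random sets
\[
G_n:=\big\{\lambda\in\C\ \big|\
\|\jp{z-\lambda}^t\,\Pi(\lambda)\|_\HS\leqslant n\big\}.
\]
They increase to $\C$, because $\cK(\lambda)\subset\cH^t$. Define
$W_n:L^2(\C;\cH)\to\cH$ by
\[
W_n\Phi:=\int_{G_n}\Pi(\lambda)\Phi(\lambda)\,d\lambda .
\]
This operator is covariant by \eqref{eq:covPi}. It is bounded because $t>1$:
\[
\|W_n^*\psi\|^2=\int_{G_n}\|\Pi(\lambda)\psi\|^2d\lambda
\leqslant n^2\int\|\jp{z-\lambda}^{-t}\psi\|^2d\lambda
=n^2\|\psi\|^2\int\jp{\lambda}^{-2t}d\lambda .
\]
It belongs to $\Sob$, since
\[
\int\jp{r}^2d\varrho_{W_n}
=\E\int_{G_n\cap\Lambda_0}\|\jp{z-\lambda}\Pi(\lambda)\|_\HS^2\,d\lambda
\leqslant n^2 .
\]

The integral kernel of $\delta W_n$ is
$1_{G_n}(\lambda)(z-\lambda)\Pi(\lambda)$, so $P\,\delta W_n=0$ by the
eigenvalue equation. Differentiating $W_n=PW_n$ then gives
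\[
\delta W_n=(\delta P)W_n .
\]
As $Q_{W_n}\leqslant P$, Lemma \ref{lem:key} applies and yields
$\|\delta Q_{W_n}\|_2\leqslant2\|\delta P\|_2$.

A vector $\psi$ is orthogonal to the ranges of all the $W_n$ if and only if
$\Pi(\lambda)\psi=0$ for almost every, hence every, $\lambda$. Thus $Q_{W_n}$
increases to $Q^+$, and $Q^+\in\Sob$ by lower semicontinuity. Finally,
differentiating $W_n=Q^+W_n$ gives $\delta W_n=(\delta Q^+)W_n$, because
$Q^+\leqslant P$. So $(\delta P-\delta Q^+)W_n=0$ for all $n$, which implies
\eqref{eq:inv}.
\end{proof}

\subsection{The Chern numbers}

\begin{proof}[Proof of Theorem \ref{thm:main} (i) and (ii)]
For $k\in K^+(\lambda)$ and $k'\in K^-(\mu)$ one has
$\lambda\langle k',k\rangle=\langle k',zk\rangle=\mu\langle k',k\rangle$. So
the two spaces are orthogonal if $\lambda\neq\mu$, and by continuity also if
$\lambda=\mu\notin\Sigma$. Hence $Q^+Q^-=0$, and $P^0$ is a Sobolev projection.
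From \eqref{eq:inv} and $P(\delta P)P=0$ we get
\[
(P-Q^+)\,\delta Q^+=(P-Q^+)(\delta Q^+)Q^+=(P-Q^+)(\delta P)Q^+=0 .
\]
Lemma \ref{lem:form} gives $(P-Q^+)zQ^+=0$. In the same way
$(P-Q^-)\bar zQ^-=0$, and (i) is proved.

Consider $Q^+(z-\lambda):Q^+\cH^{1/2}\to Q^+\cH^{-1/2}$ for
$\lambda\notin\Sigma$. By (i) its kernel is $K^+(\lambda)$. Let
$\varphi\in Q^+\cH^{1/2}$ annihilate its range. For $k\in\cK(\mu)$,
\[
0=\langle\varphi,(z-\lambda)k\rangle=(\mu-\lambda)\langle\varphi,k\rangle .
\]
So $\Pi(\mu)\varphi=0$ for $\mu\neq\lambda$, hence for all $\mu$, and
$\varphi=0$. The operator is therefore onto, and Proposition \ref{prop:fred}
applied to $Q^+$ gives $\Ch(Q^+)=h^+$. Likewise $\Ch(Q^-)=-h^-$.

Next let $\lambda\notin\Sigma$ and let $\varphi\in P^0\cH^{1/2}$ satisfy
$P^0(z-\lambda)\varphi=0$. By the surjectivity just proved there is
$\psi\in Q^+\cH^{1/2}$ with $Q^+(z-\lambda)(\psi+\varphi)=0$. By (i), the $P^0$
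and $Q^-$ components of $(z-\lambda)(\psi+\varphi)$ vanish too. Hence
$\psi+\varphi\in K^+(\lambda)\subset\Ran Q^+$, and so $\varphi=0$. The same
argument applies to $\bar z$. Consequently
\begin{equation}\label{eq:invert}
P^0(z-\lambda):P^0\cH^{1/2}\to P^0\cH^{-1/2}
\quad\text{is invertible for }\lambda\notin\Sigma ,
\end{equation}
and $\Ch(P^0)=0$. The value of $\Ch(P)$ is given by \eqref{eq:RR}.

Finally, let $R$ be as in (ii). The kernel of $R(z-\lambda)$ in $R\cH^{1/2}$ is
contained in $K^+(\lambda)$, so the index $\Ch(R)$ is at most $h^+$. Equality
forces $K^+(\lambda)\subset\Ran R$ for all $\lambda\notin\Sigma$.
\end{proof}

\subsection{An ergodic Liouville theorem}
Densities of subsets of $\C$ are taken along the disks $\{|\lambda|<r\}$. A
measurable function $F$ on $\C$, with values in a normed space, is called
\begin{itemize}
\item \emph{moderate} if $\int_{|\lambda|<r}\log^+\|F\|\,d\lambda=O(r^p)$ for
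some $p$;
\item \emph{tight} if the upper density of $\{\|F\|>T\}$ tends to $0$ as
$T\to\infty$.
\end{itemize}
Both properties pass to sums and products. By the ergodic theorem, a stationary
random field which is finite almost everywhere is almost surely tight. No
integrability is needed. The first lemma is an elementary instance of the fact
that non-constant stationary entire functions grow very fast \cite{BGLS}.

\begin{lemma}\label{lem:liou}
A moderate and tight entire function $F$ is constant.
\end{lemma}

\begin{proof}
Choose $T\geqslant1$ such that $\{|F|>T\}$ has upper density less than
$2^{-p-3}$. Let $m(r)$ be the maximum of the subharmonic function
$f:=\log^+(|F|/T)$ on $\{|\lambda|\leqslant r\}$. The sub-mean value inequality
gives
\[
m(r)\leqslant\frac1{\pi r^2}\int_{|\lambda|<2r}f\,d\lambda .
\]
Hence $m(r)=O(r^p)$, and also $m(r)\leqslant2^{-p-1}m(2r)$ for large $r$.
Iteration gives $m=0$, so $F$ is bounded.
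\end{proof}

\begin{lemma}\label{lem:carl}
The inclusion $J:P\cH^{1/2}\to P\cH^{-1/2}$ is almost surely in the Schatten
class $\mathcal S_3$, and the same holds for $P^0$. If $S_0$ is an invertible
operator between Hilbert spaces and $S_1\in\mathcal S_3$, then
$(S_0-(\lambda-\lambda_0)S_1)^{-1}$ is a moderate function of $\lambda$.
\end{lemma}

\begin{proof}
$J$ is unitarily equivalent to a restriction of
$\jp{z}^{-1/2}P\jp{z}^{-1/2}$, which has the same non-zero eigenvalues as
$P\jp{z}^{-1}P$. By Jensen's inequality,
\[
\E\Tr\big(P\jp{z}^{-1}P\big)^3\leqslant\E\Tr P\jp{z}^{-3}P
=\cT(P)\int\jp{x}^{-3}dx<\infty .
\]
For $S\in\mathcal S_3$, Carleman's inequality \cite[XI.9]{DS} states that
$d(\zeta):=\det_3(1-\zeta S)$ and $d(\zeta)(1-\zeta S)^{-1}$ are entire and
bounded by $Ce^{C|\zeta|^3}$. Since $d(0)=1$ and $\log|d|$ is subharmonic, the
integral of $\log^+(1/|d|)$ over a centered disk is at most that of
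$\log^+|d|$. So $(1-\zeta S)^{-1}$ is moderate. Apply this to $S=S_0^{-1}S_1$.
\end{proof}

\subsection{The atomic part}

\begin{proof}[Proof of Theorem \ref{thm:main} (iii)]
Assume $P^0\neq0$. Let $Z$ be the operator $P^0z$ in $\Ran P^0$, with domain
$\{\psi\in P^0\cH^{1/2}\mid P^0z\psi\in\cH\}$. By \eqref{eq:invert} it has a
resolvent $G(\lambda)=(Z-\lambda)^{-1}$ for $\lambda\notin\Sigma$, which is
compact because $P^0\jp{z}^{-1/2}$ is. The adjoint $G(\lambda)^*$ is the
corresponding resolvent for $\bar z$, and is therefore injective. So
$G(\lambda)$ has dense range, $Z$ is densely defined, and $Z^*$ is the analogous
operator for $\bar z$.

The function $\|G(\lambda)\|$ is stationary, hence tight, and it is moderate by
Lemma \ref{lem:carl}. Let $\varphi\in\Ran P^0$ be orthogonal to all generalized
eigenvectors. The principal parts of $G$ take values in the generalized
eigenspaces, so $\langle\varphi,G(\lambda)\psi\rangle$ is entire for each
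$\psi$. By Lemma \ref{lem:liou} it is constant. Differentiating, we get
$\langle\varphi,G(\lambda)^2\psi\rangle=0$ for all $\psi$, and so $\varphi=0$.
This proves completeness for $Z$, and by Remark \ref{rk:conj} for $Z^*$.

The spectrum $\sigma(Z)$ is thus a non-empty, hence infinite, stationary
locally finite set. After a measurable enumeration, $\ell^2(\sigma(Z);\cH)$ is
a covariant system with position $\lambda$. Let $E_\lambda$ be the orthogonal
projection on the generalized eigenspace at $\lambda$, and consider
\[
\Ran P^0\ni\psi\longmapsto(E_\lambda\psi)_{\lambda\in\sigma(Z)}
\in\bigoplus_\lambda\Ran E_\lambda
\]
on its maximal domain. This map is closed and injective. The generalized
eigenspace of $Z^*$ at $\bar\lambda$ is annihilated by $E_\mu$ for
$\mu\neq\lambda$, and $E_\lambda$ maps it onto $\Ran E_\lambda$. So the map has
dense domain and dense range. Its polar part is a covariant partial isometry
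from $P^0$ to $\bigoplus E_\lambda$. Since $\cT$ is a trace,
\[
\cT(P^0)=\E\sum_{\lambda\in\sigma(Z)\cap\Lambda_0}\operatorname{rank}E_\lambda .
\]

Finally, let $P^0=P$ and $\frac12\leqslant t<s$. Suppose that
$\psi\in P\cH^{1/2}$ and $D_\lambda\psi\in\cH^t$. Then $D_\lambda\psi$ is
orthogonal to $K^-(\lambda)$, so by Proposition \ref{prop:fred} it equals
$D_\lambda\psi'$ for some $\psi'\in P\cH^t$. As
$\psi-\psi'\in K^+(\lambda)\subset\cH^t$, we get $\psi\in\cH^t$. Induction
along a Jordan chain gives the last claim.
\end{proof}

\section{The non-Abelian Landau levels}\label{sec:landau}

Assume $h^+>0$. The Berry connection of $\cK$ is $\Pi\,d$, and it is covariant
by \eqref{eq:covPi}. In a smooth unitary frame it reads $d-i\cA$, and then
$\Pi\,\partial_\lambda=\frac i2(\mathsf K_1-i\mathsf K_2)$. Therefore
\[
\cL=\big\{\varphi\in L^2(\C;\cH)\ \big|\
\Pi\varphi=\varphi,\ \ \Pi\,\partial_\lambda\varphi=0\big\}.
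\]
The equation says that $\langle\varphi,k\rangle$ is holomorphic for every local
holomorphic section $k$ of $\cK$. So the elements of $\cL$ are smooth, and
their $L^2$ norm controls their supremum on compact sets.

\subsection{The generalized Bargmann transform}
Since $\cK$ is holomorphic, $(\partial_{\bar\lambda}\Pi)\Pi=0$. The adjoint
identity is $\Pi\,\partial_\lambda\Pi=0$. Hence $\cB\psi=\Pi(\cdot)\psi$ lies
in $\cL$ whenever it is square integrable, and we take this condition as the
definition of the domain of $\cB$ in $\Ran Q^+$. Then $\cB$ is closed, and it
is injective by the definition of $Q^+$. By \eqref{eq:covPi},
\begin{equation}\label{eq:HS}
\E\int\|\jp{z}^{-2}\Pi(\lambda)\|_\HS^2\,d\lambda
=h^+\int\jp{x}^{-4}dx<\infty .
\end{equation}
So the domain contains the dense subspace $\{Q^+\psi\mid\psi\in\cH^2\}$. If
$\psi\in Q^+\cH^{1/2}$ and $Q^+\bar z\psi\in\cH$, the eigenvalue equation gives
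\[
\Pi(\lambda)\,Q^+\bar z\psi=\bar\lambda\,\Pi(\lambda)\psi .
\]
This is the intertwining property. To finish the proof of Theorem
\ref{thm:landau} we must show that $\cB$ reaches the whole Landau level.

\subsection{The range of the transform}

\begin{proposition}
Almost surely, the orthogonal complement $\mathcal N$ of $\Ran\cB$ in $\cL$ is
zero.
\end{proposition}

\begin{proof}
Let $\varphi\in\mathcal N$ have norm $1$. By \eqref{eq:HS}, $\varphi$ is
integrable with values in $\cH^{-2}$. Testing against $\cB Q^+\psi$ with
$\psi\in\cH^2$ shows that
\begin{equation}\label{eq:zero}
\int\varphi(\lambda)\,d\lambda=0 .
\end{equation}

\emph{Step 1: the Cauchy transform of $\varphi$ is a section of $\cK$.}
Fix $0<\epsilon<\min(1,s-1)$. By interpolation,
$\|\jp{z}^{-\epsilon}\Pi(\lambda)\|\leqslant
\|\jp{z}^{-2}\Pi(\lambda)\|^{\epsilon/2}$, and the right side is in
$L^{4/\epsilon}(\C)$. By H\"older's inequality
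$\varphi\in L^p(\C;\cH^{-\epsilon})$ for some $p<2$, so $\varphi/\jp{\lambda}$
is integrable in $\cH^{-\epsilon}$. Therefore
\[
\Gamma(\mu):=\int\frac{\varphi(\lambda)}{\lambda-\mu}\,d\lambda
\]
is a smooth function with values in $P\cH^{-\epsilon}$, and
$\partial_{\bar\mu}\Gamma=-\pi\varphi$.

Since $D_\mu\varphi(\lambda)=(\lambda-\mu)\varphi(\lambda)$, equation
\eqref{eq:zero} gives $D_\mu\Gamma(\mu)=0$. Proposition \ref{prop:fred} with
$t=-\epsilon$ shows that $\Gamma(\mu)\in\cK(\mu)$ for $\mu\notin\Sigma$. By
continuity, $\Gamma$ is a smooth section of $\cK$ over all of $\C$. Put
\[
g(\mu):=\langle\varphi(\mu),\Gamma(\mu)\rangle,\qquad
\gamma(\mu):=\int\frac{\|\varphi(\lambda)\|^2}{\lambda-\mu}\,d\lambda .
\]
Because $\Pi\,\partial_\mu\varphi=0$, we have
$\partial_{\bar\mu}g=-\pi\|\varphi(\mu)\|^2=\partial_{\bar\mu}\gamma$. So
$g-\gamma$ is entire.

\emph{Step 2: behavior in density.}
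The map $\mathcal N\to\cK(\mu)$, $\varphi\mapsto\Gamma(\mu)$, is linear. It is
bounded by the estimates of Step 1 and because $\cK(\mu)$ is finite
dimensional. Its norm $\kappa(\mu)$ is a finite stationary field, hence tight,
and
\begin{equation}\label{eq:g}
|g(\mu)|\leqslant\kappa(\mu)\,\|\varphi(\mu)\| .
\end{equation}
Since $\varphi\in L^2$, it follows that $g\to0$ in density, that is,
$\{|g|>c\}$ has density zero for every $c>0$.

Next, the quantity
$r^{-1}\int_{|\mu|<r}|(\lambda-\mu)^{-1}+\mu^{-1}|\,d\mu$ is uniformly bounded,
and it tends to $0$ as $r\to\infty$ for each $\lambda$. By dominated
convergence, $\int_{|\mu|<r}|\gamma(\mu)+\mu^{-1}|\,d\mu=o(r)$. Hence $\gamma$
is moderate and
\begin{equation}\label{eq:gamma}
\mu\,\gamma(\mu)\to-1\quad\text{in density}.
\end{equation}

\emph{Step 3: $g$ is moderate.}
Fix $\lambda_0\notin\Sigma$. Choose $\psi_1,\dots,\psi_{h^+}\in\cH^2$ such that
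$\ell(k):=(\langle\psi_j,k\rangle)_j$ is a bijection from $\cK(\lambda_0)$ to
$\C^{h^+}$. Let $\mathsf p$ be the orthogonal projection of $P\cH^{-1/2}$ on
$\Ran D_{\lambda_0}$. The operator
\[
\widetilde D_\mu:=(\mathsf pD_\mu,\ell):
P\cH^{1/2}\longrightarrow\Ran D_{\lambda_0}\oplus\C^{h^+}
\]
is invertible at $\mu=\lambda_0$, and
$\widetilde D_\mu=\widetilde D_{\lambda_0}-(\mu-\lambda_0)(\mathsf pJ,0)$. By
Lemma \ref{lem:carl} its inverse is moderate. For almost every $\mu$,
\[
\Gamma(\mu)=\widetilde D_\mu^{-1}\big(0,\ell\,\Gamma(\mu)\big).
\]
The function $\ell\,\Gamma$ is the Cauchy transform of the integrable function
$\ell\,\varphi$, so $\int_{|\mu|<r}|\ell\,\Gamma|\,d\mu=O(r)$. Thus $\Gamma$ is
moderate, and so is $g$.

\emph{Step 4: conclusion.}
The entire function $g-\gamma$ is moderate and tends to $0$ in density. By
Lemma \ref{lem:liou}, $g=\gamma$. Now \eqref{eq:g}, \eqref{eq:gamma} and the
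tightness of $\kappa$ give $\|\varphi(\mu)\|\geqslant c/|\mu|$, for some $c>0$,
on a set of lower density at least $\frac12$. The integral of $|\mu|^{-2}$ over
such a set diverges at infinity. This contradicts $\varphi\in L^2$.
\end{proof}

\section{The geometry of ``Quaternionic'' insulators}\label{sec:quat}

\subsection{The $\Z_2$ index}

\begin{proof}[Proof of Theorem \ref{thm:Z2}]
Since $\Theta z\Theta^{-1}=\bar z$, we have
$\Theta K^+(\lambda)=K^-(\lambda)$. This gives the first two claims.

Let $w$ be as in \eqref{eq:family} and let $0\leqslant t\leqslant\frac12$. The
space $\Ran P_t$ is invariant under $\Theta$. On it consider the bilinear form
\[
\beta(\varphi,\psi):=\langle\Theta\varphi,w\psi\rangle .
\]
It is skew-symmetric, because
\[
\langle\Theta\varphi,w\psi\rangle=\langle\Theta w\psi,\Theta^2\varphi\rangle
=-\langle\bar w\,\Theta\psi,\varphi\rangle=-\langle\Theta\psi,w\varphi\rangle .
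\]
As $P_t^*=P_{-t}$, the form is represented by the Fredholm operator
\eqref{eq:family} with $t'=-t$, and its radical is the kernel of that operator.

The parity of the dimension of the radical is locally constant. Indeed, a form
close to a given one is non-degenerate on a complement of the given radical.
Its Schur complement on that radical is a finite skew-symmetric matrix, which
has even rank.

Now connect $(t,w)=(0,u)$ to $(\frac12,v-\lambda\jp{z}^{-1})$, with
$\lambda\notin\Sigma$. This gives $\nu(P)\equiv\dim K^+(\lambda)=h^+$ modulo
$2$, and $h^+=\Ch(Q^+)$ by Theorem \ref{thm:main}.
\end{proof}

\subsection{The quantum metric}

\begin{proof}[Proof of Theorem \ref{thm:metric}]
By \eqref{eq:bog}, \eqref{eq:inv} and Theorem \ref{thm:main} (ii),
\[
\frac{h^+}{\pi}=\|(\delta P)Q^+\|_2^2-\|(\bd Q^+)Q^+\|_2^2,\qquad
\frac{h^-}{\pi}=\|(\bd P)Q^-\|_2^2-\|(\delta Q^-)Q^-\|_2^2 .
\]
Subtract these from $\cE(P)=\|(\delta P)P\|_2^2+\|(\bd P)P\|_2^2$. The result
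is the identity
\begin{equation}\label{eq:squares}
\begin{aligned}
\cE(P)-\frac{h^++h^-}{\pi}
={}&\|(\bd Q^+)Q^+\|_2^2+\|(\delta Q^-)Q^-\|_2^2\\
&+\|(\delta P)(P-Q^+)\|_2^2+\|(\bd P)(P-Q^-)\|_2^2 ,
\end{aligned}
\end{equation}
which proves the inequality.

By \eqref{eq:bog}, the first two squares vanish exactly when $Q^+$ and $Q^-$
are ideal. Assume this. Every Sobolev projection satisfies
$\delta R=(\delta R)R-((\bd R)R)^*$. Applying this to $P$ and to $Q^\pm$, and
using \eqref{eq:inv}, we obtain
\[
\delta P^0=(\delta P)(P-Q^+)-\big((\bd P)(P-Q^-)\big)^* .
\]
The first term has range in $\Ran(1-P)$ and the second in $\Ran P$, so they are
orthogonal. The second line of \eqref{eq:squares} therefore equals $\cE(P^0)$.
It vanishes exactly when $\alpha_q(P^0)=P^0$ for all $q$.

Finally, $\nu(P)=1$ implies $h^+=h^-\geqslant1$ by Theorem \ref{thm:Z2}.
\end{proof}

\subsection{The energy gap}

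\begin{proof}[Proof of Corollary \ref{cor:gap}]
The diamagnetic inequality for unitary connections \cite{HSU} bounds
$\Tr(\chi_{\Lambda_x}e^{-H}\chi_{\Lambda_x})$, and hence
$\|P\chi_{\Lambda_x}\|_\HS$, uniformly in $x$ and $\omega$. So the trace norms
of the operators $\chi_{\Lambda_x}P\chi_{\Lambda_0}$ are bounded. Their
operator norms decay exponentially by the Combes--Thomas estimate \cite{CT}.
Thus $P$ is localized.

The rest is the $f$-sum rule, used as in \cite{OF}. Let $E$ be the middle of
the gap. Put $P^q:=\alpha_q(P)$, whose range lies in the form domain of $H$,
and $e(q):=\cT(P^q(H-E)P^q)$. Conjugation by $e^{iq\cdot X}$ shifts the kinetic
momentum by $-q$, so
\[
e(q)+e(-q)-2e(0)=|q|^2\,n .
\]
Let $S_\pm$ be the square roots of the positive and negative parts of $H-E$.
Then $e(q)=\|S_+P^q\|_2^2-\|S_-P^q\|_2^2$ and $e(0)=-\|S_-\|_2^2$. Since
$|H-E|\geqslant\Delta/2$,
\begin{align*}
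e(q)-e(0)&=\|S_+P^q\|_2^2+\|S_-(1-P^q)\|_2^2\\
&\geqslant\frac\Delta2\Big(\|(1-P)P^q\|_2^2+\|P(1-P^q)\|_2^2\Big)
=\frac\Delta2\,\|P^q-P\|_2^2 .
\end{align*}
Letting $q\to0$ along each axis gives
$\Delta\|\partial_jP\|_2^2\leqslant n$. Hence $\Delta\,\cE(P)\leqslant2n$, and
Theorem \ref{thm:metric} completes the proof.
\end{proof}

\begin{remark}[Sharpness]
Take $N=2$, $V=0$ and the constant fields $\pm B$ on the two components. The
lowest level is $P=\Pi_0\oplus\overline{\Pi_0}$, with $\Theta$ equal to
$i\sigma_2$ times complex conjugation. Here $h^\pm=1$, $\nu=1$, $\Delta=B$ and
$n=B/\pi$. So both inequalities in
$2\leqslant\pi\cE(P)\leqslant2\pi n/\Delta$ are equalities.
\hfill$\blacktriangleleft$
\end{remark}

\appendix

\section{The index theorem for Sobolev projections}\label{app}

The following theorem goes back to \cite{BES,ASS}; see \cite{SS} for a general
theory. We apply it to $Q^\pm$ and $P^0$, for which only the Sobolev condition
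is known, so we include a proof in the setting of Section \ref{sec:cov}.

\begin{theorem}\label{thm:index}
Let $P$ be a Sobolev projection. Almost surely, $PuP$ is a Fredholm operator on
$\Ran P$ and $\Ind(PuP)=\Ch(P)$.
\end{theorem}

\noindent
We use two facts from \cite{ASS}. First, if $P-uPu^*\in\mathcal S_3$, then
$PuP$ is Fredholm on $\Ran P$ and
\begin{equation}\label{eq:ASS}
\Ind(PuP)=-\Tr(P-uPu^*)^3 .
\end{equation}
The second is Connes' area formula. With
$c_\xi(x,y):=1-u(x-\xi)\overline{u(y-\xi)}$, it reads
\begin{equation}\label{eq:area}
\int c_\xi(x,y)\,c_\xi(y,w)\,c_\xi(w,x)\,d\xi=2\pi i\,(x-y)\wedge(y-w).
\end{equation}

\begin{lemma}\label{lem:S3}
Every $A\in\Sob$ satisfies $\E\Tr|[u,A]|^3\leqslant C\|A\|\,\cE(A)$.
\end{lemma}

\begin{proof}
Let $\|A\|=1$. By \eqref{eq:mass} the value of $u$ at the origin is irrelevant.
Write $u=\sum_{j\in\Z}u_j$, where $u_j(x)=g(2^{-j}x)$ and $g$ is smooth and
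supported in $\frac12\leqslant|x|\leqslant2$. For $k\geqslant3$ put
\[
B_k:=\sum_j\big[u_j,A^{(2^{j-k})}\big].
\]
The $j$-th term is supported on both sides in
$2^{j-2}\leqslant|x|\leqslant2^{j+2}$, and its norm is $O(2^{-k})$ by
\eqref{eq:comm}. So the sum converges strongly and
$\|B_k\|\leqslant C_02^{-k}$.

The kernel of $[u,A]-B_k$ is that of $A$ multiplied by
\[
F_k(x,y)=\sum_j\big(u_j(x)-u_j(y)\big)\big(1-\eta(2^{k-j}(x-y))\big).
\]
The number of non-zero terms is bounded. If $|r|\leqslant|y|/2$, where
$r:=x-y$, they all have $2^j$ comparable to $|y|$. Hence
$|F_k|\leqslant C\min(1,|r|/|y|)$, and $F_k=0$ unless $|y|\leqslant C2^k|r|$.
It follows that $\int|F_k(y+r,y)|^2dy\leqslant Ck|r|^2$, and by \eqref{eq:mass}
\[
\E\,\|[u,A]-B_k\|_\HS^2\leqslant Ck\,\cE(A).
\]
So the expected number of singular values of $[u,A]$ above $2C_02^{-k}$ is at
most $Ck4^k\cE(A)$. Since $\|[u,A]\|\leqslant2$, the lemma follows from
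$\sum_k8^{-k}k4^k<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:index}]
By Lemma \ref{lem:S3}, formula \eqref{eq:ASS} applies. Replacing $u$ by
$u(z-\xi)$ changes $PuP$ by a compact operator, so the index is non-random by
ergodicity. It remains to prove, for $A=P$, the identity
\begin{equation}\label{eq:cubic}
\E\Tr(A-uAu^*)^3=-2\pi i\,\cT\big(A[\partial_1A,\partial_2A]\big).
\end{equation}

Suppose first that $A\in\Sob$ has finite range and that
$\|A\chi_{\Lambda_x}\|_\HS$ is uniformly bounded. For any finite partition
$(\Lambda^i)$ of a bounded set $\Lambda$,
\[
\sum_{i,j,k}\big|\Tr(\chi_{\Lambda^i}A\chi_{\Lambda^j}A\chi_{\Lambda^k}A)\big|
\leqslant\|\chi_\Lambda A\chi_\Lambda\|_\HS^3 .
\]
So $(f_1,f_2,f_3)\mapsto\E\Tr(f_1Af_2Af_3A)$ defines a locally finite complex
measure $\mathfrak n$ on $\C^3$. It is invariant under diagonal translations
and supported at bounded distance from the diagonal. On its support,
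$c_0(x,y)c_0(y,w)c_0(w,x)=O(\jp{x}^{-3})$, and the integral of this function
against $\mathfrak n$ is the left side of \eqref{eq:cubic}. By translation
invariance and \eqref{eq:area}, this integral equals
\[
2\pi i\int_{x\in\Lambda_0}(x-y)\wedge(y-w)\,d\mathfrak n(x,y,w),
\]
which is the right side of \eqref{eq:cubic}.

To reach $P$, let $f_n$ be the spectral projection of $z$ on the set of points
$x$ such that $\|P\chi_{\{|\cdot-x|<2\}}\|_\HS\leqslant n$. It is covariant,
commutes with $z$ and increases to $1$. The operators $(f_nPf_n)^{(\rho)}$ are
of the type just considered, and their norms are uniformly bounded. As
$n,\rho\to\infty$ they converge to $P$ in $L^2(\cT)$, together with their first
derivatives. Both sides of \eqref{eq:cubic} pass to the limit, the left side by
Lemma \ref{lem:S3} and H\"older's inequality.
\end{proof}

\end{document}
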